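\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title[Multi-tower solutions in the sharp flatness range]{Multi-tower solutions for the higher order prescribed curvature problem:\\ the sharp flatness range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
\[
D^m\tilde u=\widetilde K\,\tilde u^{\frac{N+2m}{N-2m}},\qquad \tilde u>0\quad\text{on }\mathbb S^N,
\]
for a rotationally symmetric $\widetilde K$ with a local maximum of order $l$ between the poles. Double-tower solutions were known for $N\ge 2m+3$, $l\ge2$ and $l$ in roughly the upper half of $(0,N-2m)$. We prove that towers with any prescribed number of layers, centred on the maximum, exist if and only if $0<l<N-2m$ when $N\ge2m+2$, and if and only if $\frac12\le l<1$ when $N=2m+1$. To leading order the heights of the layers do not depend on $\widetilde K$. For $N\ge2m+3$ we also remove the power expansion: an isolated maximum with comparable sides carries double towers exactly when it fails to be flat of order $N-2m$.

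\medskip\noindent
\textbf{Keywords:} Prescribed curvature, polyharmonic operators, multi-tower solutions, balancing identities.

\noindent\textbf{AMS Subject Classification:} 35B33, 35J30, 35J91.
\end{abstract}
\maketitle

\section{Introduction}

Let $m\ge1$ and $N\ge2m+1$ be integers and let $m^*=\frac{2N}{N-2m}$. This paper concerns the problem
\begin{equation}\label{sphere}
D^m\tilde u=\widetilde K\,\tilde u^{m^*-1},\quad \tilde u>0\ \text{ on }\mathbb S^N,\qquad
D^m=\prod_{i=1}^m\Big(-\Delta_g+\tfrac14(N-2i)(N+2i-2)\Big),
\end{equation}
with $\widetilde K$ rotationally symmetric. Stereographic projection turns it into
\begin{equation}\label{eq}
(-\Delta)^mu=K(|y|)u^{m^*-1},\quad u>0\ \text{ in }\R^N,\qquad u\in D^{m,2}(\R^N).
\end{equation}

For $m=1$ this is the prescribed scalar curvature problem. Suppose that $K(r)=K(r_0)-c_0|r-r_0|^l+O(|r-r_0|^{l+\theta})$ with $r_0,c_0,\theta>0$. For $2\le l<N-2$, Wei and Yan \cite{WY} obtained solutions with a large number $k$ of bubbles on one circle. Duan, Musso and Wei \cite{DMW} placed the bubbles on two nearby circles, in analogy with the nodal solutions of \cite{MM}, under the further condition $l>\frac{N-2}2$ for $N\ge7$. The order $N-2$ is the classical threshold in compactness theory \cite{Li}. Ji and Pu \cite{JP} recently found curvatures of this order with only finitely many solutions. They also describe an extension of \cite{WY} to certain nonradial $K$, due to Li, Wei and Yang.

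For general $m$, the one-circle solutions were constructed by Guo and Li \cite{GL} for $2\le l<N-2m$, and the compactness theory is in \cite{JLX}. The work closest to ours is that of Gao, Guo and Hu \cite{GGH}. They construct two-circle, or double-tower, solutions when $N\ge2m+3$, $\theta=1$, $2\le l<N-2m$ and $l>l_{N,m}$, where $l_{N,m}\sim\frac12(N-2m)$ for large $N-2m$. (Their hypothesis also lists $l=N-2m$, where their concentration rate is undefined.) We determine the exact range of $l$, in all dimensions and for any number of circles. We then treat maxima that have no power expansion.

Throughout, $K$ is bounded and measurable, and is continuous and positive at $r_0$. By scaling we take $r_0=K(r_0)=1$. Put
\[
a=N-2m,\qquad p=m^*-1,\qquad V=1-K .
\]
Let $G(y)=\gamma|y|^{-a}$ be the fundamental solution of $(-\Delta)^m$ and let $Tf=G*f$. The bubbles are
\[
U_{x,\e}(y)=\e^{-a/2}U\Big(\frac{y-x}\e\Big),\qquad U(z)=c_{N,m}(1+|z|^2)^{-a/2},\qquad U=T(U^p).
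\]
We use their nondegeneracy \cite{BWW}: the solutions of $(-\Delta)^m\phi=pU^{p-1}\phi$ in $D^{m,2}(\R^N)$ are spanned by $Z_0=-\frac a2U-z\cdot\nabla U$ and $Z_\ell=-\partial_\ell U$, $1\le\ell\le N$. The energy is $I(u)=\frac12\|u\|_{D^{m,2}}^2-\frac1{m^*}\int K|u|^{m^*}$.

Fix $q\ge1$ and write $y=(y',y_3,y'')\in\R^2\times\R\times\R^{N-3}$. For $1\le i\le q$ and $0\le j<k$ let
\[
\omega_j=\Big(\cos\frac{2\pi j}k,\sin\frac{2\pi j}k\Big),\qquad
x_{ij}=r_i\Big(\sqrt{1-h_i^2}\,\omega_j,\,h_i,\,\mathbf 0\Big),\qquad
W=\sum_{i,j}U_{x_{ij},\e_i}.
\]
The parameters depend on $k$, which tends to infinity, possibly along a subsequence. They are \emph{admissible} if
\[
r_i\to1,\qquad h_i\to0,\qquad k(h_{i+1}-h_i)\to+\infty,\qquad k\e_i\to0,\qquad \e_i\asymp\e_1 .
\]
They are \emph{centred} if $|r_i-1|\le C\e_i$, and \emph{symmetric} if $(r_{q+1-i},\e_{q+1-i},h_{q+1-i})=(r_i,\e_i,-h_i)$. We work with the norms
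\[
\|\phi\|_*=\sup_{\R^N}\frac{|\phi|}W,\qquad \|\psi\|_{**}=\big\|\,T|\psi|\,\big\|_* .
\]
A \emph{$q$-tower family} is a sequence of solutions $u_k$ of \eqref{eq} with $\|u_k-W\|_*\to0$ for some admissible parameters. A \emph{double-tower family} is a symmetric $2$-tower family. Let $\Gamma_k$ be the group generated by the rotation of $y'$ through $2\pi/k$, the reflections in $y_2$ and $y_3$, and the orthogonal maps of $y''$.

Set $S_k=k^a$ and $B_1=2\sum_{j\ge1}(2\pi j)^{-a}$ if $a\ge2$. Set $S_k=k\log k$ and $B_1=1/\pi$ if $a=1$. Let
\begin{gather*}
A_1=\frac mN\int U^{m^*},\qquad B_0=\gamma\Big(\int U^p\Big)^2,\\
B_2=\frac1{2\pi}\int_\R\frac{ds}{(1+s^2)^{(a+2)/2}},\qquad
\lambda_k=\Big(\frac{2B_2k}{B_1S_k}\Big)^{\frac1{a+1}}.
\end{gather*}
Then $\lambda_k\to0$ and $k\lambda_k\to\infty$. Let $\xi^*$ be the solution of
\begin{equation}\label{xi}
\xi_i=\sum_{n\ne i}\frac{\xi_i-\xi_n}{|\xi_i-\xi_n|^{a+1}},\qquad \xi_1<\dots<\xi_q .
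\end{equation}
This is the critical point equation of the proper, strictly convex function $\frac12|\xi|^2-\sum_{i<n}\int_1^{\xi_n-\xi_i}t^{-a}dt$. Hence $\xi^*$ exists, is unique, and satisfies $\xi^*_{q+1-i}=-\xi^*_i$.

\begin{theorem}\label{main1}
Let $N\ge2m+1$ and $q\ge1$. Suppose that, for some $c_0,l>0$,
\begin{equation}\tag{K}
K(r)=1-c_0|r-1|^l+o(|r-1|^l)\quad\text{as }r\to1 .
\end{equation}
Then \eqref{eq} has a centred $q$-tower family if and only if
\begin{equation}\label{range}
0<l<N-2m\quad(N\ge2m+2),\qquad\qquad \tfrac12\le l<1\quad(N=2m+1).
\end{equation}
In that case there is a symmetric family, defined for all large $k$, with $u_k$ invariant under $\Gamma_k$ and
\[
\mu_k(r_i-1)\to0,\qquad \Lambda_0\mu_k\e_i\to1,\qquad h_i/\lambda_k\to\xi_i^*,\qquad
\|u_k-W\|_{D^{m,2}}^2=o(k\mu_k^{-l}).
\]
Here $\mu_k=S_k^{1/(a-l)}$ and $\Lambda_0^{a-l}=NB_0B_1\big/\big(lc_0\int|z_1|^lU^{m^*}\big)$.
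\end{theorem}

For $q=2$ and $a\ge3$ this gives the concentration rate $k^{a/(a-l)}$ and the height of order $k^{-(a-1)/(a+1)}$ found in \cite{DMW,GGH}. Since the remainder in (K) is only $o(|r-1|^l)$, we do not track power rates of convergence. The families are required to be centred because (K) allows other local maxima to accumulate at $r=1$. At an isolated maximum, neither this requirement nor the expansion is needed.

\begin{theorem}\label{main2}
Let $N\ge2m+3$. Suppose that $K$ is $C^1$ with $(r-1)K'(r)<0$ on $0<|r-1|\le\delta$, for some $\delta\in(0,\frac12)$.
\begin{enumerate}
\item[(i)] If $\limsup_{t\downarrow0}t^{-a}\min\{V(1+t),V(1-t)\}=\infty$, then \eqref{eq} has a $\Gamma_k$-invariant double-tower family, defined for all large $k$, with $h_2/\lambda_k\to2^{-a/(a+1)}$.
\item[(ii)] If $V(r)=O(|r-1|^a)$, then \eqref{eq} has no double-tower family.
\end{enumerate}
In particular, if $V(1+t)\asymp V(1-t)$, a double-tower family exists if and only if
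\[
\limsup_{r\to1}\frac{K(1)-K(r)}{|r-1|^{N-2m}}=\infty .
\]
\end{theorem}

For example, with $t=|r-1|$, there are double towers for $V=t^a\log\log(1/t)$ and for $V=1/\log(1/t)$, and none for $V=t^a$. Strongly asymmetric maxima that satisfy neither (i) nor (ii) are not decided here. The solutions we construct have $I(u_k)=qk(A_1+o(1))$ by Proposition \ref{energy}. So both theorems yield infinitely many nonradial solutions of \eqref{sphere} with unbounded energy.

The lower bound on $l$ in \cite{DMW,GGH} arises because the heights enter the reduced energy only through a lower order term, which has to dominate the errors. We instead test the equation with a vector field that is tangent to every sphere $|y|=r$ and is a rigid rotation near every bubble. The first property removes $K$ exactly. The second removes the self-interaction of each bubble. The remaining terms can be evaluated knowing only that $u/W\to1$. The use of $k$ as the parameter and the H\"older argument in Lemma \ref{good} come from \cite{WY}. The idea of locating bubbles by Pohozaev identities comes from \cite{PWY,PWW}, and we work with the integral form of the equation as in \cite{JLX}.

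Section \ref{s2} contains the reduction. Sections \ref{s3} and \ref{s4} prove the two theorems. The energy is expanded in Appendix \ref{appA}, and Appendix \ref{appB} collects elementary estimates.

\section{Finite dimensional reduction}\label{s2}

Our estimates are stated along arbitrary sequences of parameters. They therefore hold uniformly, for large $k$, on any parameter sets from which every selection is a sequence of the required kind.

For $\alpha=(i,j)$ write $x_\alpha=x_{ij}$, $\e_\alpha=\e_i$, $U_\alpha=U_{x_\alpha,\e_\alpha}$ and $B_\alpha=B(x_\alpha,1/k)$. Let $\Omega_\alpha$ be the set of points whose nearest centre is $x_\alpha$, and let $\mathcal C$ be the union of the $q$ circles that carry the centres. Put
\begin{gather*}
\e=\e_1,\qquad w=k\e^{a/2},\qquad \sigma=\e^aS_k,\qquad
\sigma_i=\sum_{\beta\ne(i,0)}\frac{(\e_i\e_\beta)^{a/2}}{|x_{i0}-x_\beta|^a},\\
f_0=\sum_\alpha U_\alpha^p,\qquad \rho(y)=\e+\min_\alpha|y-x_\alpha|,\qquad
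\mathcal B_R=\bigcup_\alpha B(x_\alpha,R\e).
\end{gather*}
Note that $Tf_0=W$ and $f_0\le W^p$. We call admissible parameters \emph{good} if
\[
w\to0\qquad\text{and}\qquad\|W^p-f_0\|_{**}\to0 .
\]
If $w\to0$ then $\sigma\to0$, so $W^p=(1+o(1))f_0$ on $\mathcal B_R$ by \eqref{b1}. In view of Lemma \ref{tail}, the second condition is then equivalent to
\begin{equation}\label{off}
\|W^p\one_{\R^N\setminus\mathcal B_R}\|_{**}\le\frac C{\log R}+o(1)\qquad\text{for each fixed }R\ge2 .
\end{equation}

\begin{lemma}\label{good}
Admissible parameters are good in each of the following cases:
\begin{enumerate}
\item[(a)] $a\ge3$, or $a\le2$ and $w|\log\e|^a\le C$;
\item[(b)] they are the parameters of a $q$-tower family.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Clearly $w\to0$. Let $\tau_\alpha=1+|y-x_\alpha|/\e$. Let $\Theta(\tau)=\tau^{-5/4}$ if $a\ge3$, and $\Theta(\tau)=\tau^{-a/2}(2+\log\tau)$ if $a\le2$. This function decreases on $[1,\infty)$, so \eqref{count} gives
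\[
\sum_\alpha\Theta(\tau_\alpha)\le C+C\sum_{j=1}^k\Theta\Big(1+\frac{cj}{k\e}\Big)\le C .
\]
Indeed, the last sum is $O((k\e)^{5/4})$ if $a\ge3$ and $O(w|\log\e|^a)$ if $a\le2$. By H\"older's inequality,
\[
\Big(\sum_\alpha\tau_\alpha^{-a}\Big)^p\le\Big(\sum_\alpha\Theta(\tau_\alpha)\Big)^{p-1}\sum_\alpha\tau_\alpha^{-N-2m}\Theta(\tau_\alpha)^{-4m/a}
\le C\sum_\alpha\frac{\tau_\alpha^{-N}}{(2+\log\tau_\alpha)^2}.
\]
Now \eqref{off} follows from Lemma \ref{tail}.

(b) Fix an annulus $A=\{||y|-1|<\theta\}$ on which $K\ge\frac12$. Fix a nonzero test function $\psi\ge0$ supported in $A\setminus\{|y|=1\}$. On its support $W\asymp w$ and $f_0=o(w)$, so
\[
cw^p\le\int Ku_k^p\psi=\int f_0\psi+\int(u_k-W)(-\Delta)^m\psi=o(w).
\]
Thus $w\to0$. We have $W\ge cw(1+|y|)^{-a}$ everywhere and $W\le Cw(1+|y|)^{-a}$ outside $A$. Hence $\|W^p\one_{\R^N\setminus A}\|_{**}\le Cw^{p-1}\to0$. By Lemma \ref{tail}, $T(Ku_k^p\one_{\mathcal B_R})\ge(1-C/\log R-o(1))W$. Subtracting this from $T(Ku_k^p)=u_k=(1+o(1))W$, and using $K\ge\frac12$ on $A$, we get \eqref{off}.
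\end{proof}

From now on the parameters are good. Then
\begin{equation}\label{basic}
T(W^p)\le CW,\qquad\|VW^p\|_{**}\to0,\qquad\int|\psi|\le Cw\|\psi\|_{**}.
\end{equation}
The second statement follows from \eqref{off}, because $V\to0$ uniformly on $\mathcal B_R$. For the third, apply Fatou's lemma to $|y|^aT|\psi|(y)$ as $|y|\to\infty$.

\begin{lemma}\label{grad}
If $|\psi|\le CW^p$, then $T\psi\in C^1$ and $\rho|\nabla T\psi|\le C\|\psi\|_{**}^{1/2}W$.
\end{lemma}

\begin{proof}
Since $\nabla G$ is locally integrable, $T\psi\in C^1$. On $B(y,\rho(y)/2)$ we have $W\asymp W(y)$, so $\rho^{2m}W^p\le CT(W^p)\le CW$. Split $\nabla G*\psi$ at distance $\theta\rho(y)$ from $y$, where $0<\theta\le\frac12$. This gives
$\rho|\nabla T\psi|\le C(\theta^{2m-1}+\theta^{-1}\|\psi\|_{**})W$. Take $\theta=c\|\psi\|_{**}^{1/2}$.
\end{proof}

In the rest of this section the parameters are also symmetric. Let $Z_{\alpha\ell}=\e_\alpha^{-a/2}Z_\ell((y-x_\alpha)/\e_\alpha)$, so that $|Z_{\alpha\ell}|\le CU_\alpha$. Let $\mathcal N$ be the space of $\Gamma_k$-invariant functions of the form
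\[
g=\sum_\alpha\sum_{\ell=0}^Nc_{\alpha\ell}U_\alpha^{p-1}Z_{\alpha\ell},\qquad\text{and put }|\mathbf c|=\max|c_{\alpha\ell}| .
\]
By \eqref{b4} the matrix $\int U_\alpha^{p-1}Z_{\alpha\ell}Z_{\beta n}$ is diagonally dominant, so $g$ determines its coefficients. By invariance, these are determined by the numbers $c_i^\ell=c_{(i,0)\ell}$ with $\ell\in\{0,1,3\}$, and $|\mathbf c|\asymp\max|c_i^\ell|$.

Let $\mathbb X$ be the space of continuous invariant functions with $\|\phi\|_*<\infty$. Let $\mathbb E$ be the subspace of those that are $L^2$-orthogonal to $\mathcal N$, or equivalently to every $U_\alpha^{p-1}Z_{\alpha\ell}$.

\begin{proposition}\label{linear}
For large $k$ and each invariant $\psi$ with $\psi/W^p$ bounded, the problem
\[
\phi=T(pW^{p-1}\phi+\psi+g),\qquad\phi\in\mathbb E,\quad g\in\mathcal N,
\]
has a unique solution, written $\phi=\mathbf L\psi$. It satisfies $\|\phi\|_*+|\mathbf c|\le C\|\psi\|_{**}$.
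\end{proposition}

\begin{proof}
Suppose that $\|\phi\|_*+|\mathbf c|=1$ and $\|\psi\|_{**}\to0$ along a sequence. Fix $\alpha=(i,0)$. By Lemma \ref{grad} and \eqref{b1}, a subsequence of $\e_i^{a/2}(\phi-T\psi)(x_\alpha+\e_iz)$ converges locally uniformly to some $\bar\phi$ with $|\bar\phi|\le U$. We may assume that $c_{\alpha\ell}\to\bar c_\ell$. By Lemma \ref{tail},
\[
T\big(W^p\one_{\R^N\setminus B(x_\alpha,R\e)}\big)\le W-U_\alpha+\big(C/\log R+o(1)\big)W .
\]
So we can pass to the limit and obtain $\bar\phi=T(pU^{p-1}\bar\phi+\sum_\ell\bar c_\ell U^{p-1}Z_\ell)$. By \eqref{b4}, also $\int U^{p-1}Z_\ell\bar\phi=0$ for all $\ell$. Testing with $U^{p-1}Z_\ell$ gives $\bar c_\ell=0$, and nondegeneracy gives $\bar\phi=0$. By symmetry, $|\mathbf c|\to0$ and $\phi/W\to0$ uniformly on $\mathcal B_R$. The equation and \eqref{off} now give $\|\phi\|_*\le C/\log R+o(1)$, a contradiction for large $R$.

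For fixed $k$, the map $\phi\mapsto T(W^{p-1}\phi)$ is compact on $\mathbb X$. To see this, apply the Arzel\`a--Ascoli theorem to $(1+|y|)^aT(W^{p-1}\phi)$ on $\R^N\cup\{\infty\}$. Since $\mathbb E$ has codimension $\dim\mathcal N$, the problem is Fredholm of index zero, and existence follows from uniqueness.
\end{proof}

\begin{proposition}\label{nonlinear}
For large $k$ there are $\phi\in\mathbb E$ and $g\in\mathcal N$, of class $C^1$ in the parameters, such that $\|\phi\|_*+|\mathbf c|\to0$ and $u=W+\phi$ satisfies $u=T(Ku^p+g)$.
\end{proposition}

\begin{proof}
We have to solve $\phi=\mathbf L(\mathbf l+\mathbf N(\phi))$, where
\[
\mathbf l=KW^p-f_0,\qquad \mathbf N(\phi)=K\big[(W+\phi)^p-W^p\big]-pW^{p-1}\phi .
\]
By \eqref{basic}, $\|\mathbf l\|_{**}\to0$. On the ball $\|\phi\|_*\le\theta\le\frac12$,
\[
|\mathbf N(\phi_1)-\mathbf N(\phi_2)|\le C(|V|+\theta)W^p\|\phi_1-\phi_2\|_* .
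\]
For a small fixed $\theta$ and large $k$, we therefore have a contraction of this ball. Its fixed point satisfies $\|\phi\|_*+|\mathbf c|\le C\|\mathbf l\|_{**}$. Since $u\ge W/2$, for fixed $k$ the equation and the orthogonality conditions are $C^1$ in $(\phi,c_i^\ell)$ and in the parameters. The linearization is invertible by the same estimates, so the implicit function theorem applies.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{s3}

In this section $u$ is either the function given by Proposition \ref{nonlinear}, or a member of a tower family, in which case $g=0$. In both cases $f=Ku^p+g$ satisfies $u=Tf$, $|f|\le CW^p$ and $\|f-f_0\|_{**}\to0$. By Lemma \ref{grad} and \eqref{basic},
\begin{equation}\label{close}
|u-W|+\rho|\nabla(u-W)|=o(W)\ \text{ uniformly},\qquad\int|f-f_0|=o(w).
\end{equation}

For a $C^1$ vector field $Y$ with bounded derivative, define
\begin{gather*}
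D_Yu=Y\cdot\nabla u+\frac{\dv Y}{m^*}\,u,\qquad E(Y)=-\int g\,D_Yu,\\
Q_Y(x,y)=\frac{\dv Y(x)+\dv Y(y)}{2N}-\frac{(Y(x)-Y(y))\cdot(x-y)}{|x-y|^2},\\
\mathcal Q_Y(f)=\iint f(x)f(y)\,G(x-y)\,Q_Y(x,y)\,dx\,dy .
\end{gather*}
Inserting $u=Tf$ and symmetrizing in $x,y$ gives $\int fD_Yu=\frac a2\mathcal Q_Y(f)$. Also $m^*u^pD_Yu=\dv(Yu^{m^*})$, which has integral zero. Hence, for any constant $\kappa$,
\begin{equation}\label{identity}
E(Y)=-\frac1{m^*}\int(V-\kappa)\dv(Yu^{m^*})-\frac a2\,\mathcal Q_Y(f).
\end{equation}
If $Y$ is an infinitesimal translation, rotation or dilation on $B_\alpha$, then $Q_Y=0$ on $B_\alpha\times B_\alpha$.

To evaluate $\mathcal Q_Y$ we replace $f$ by $\tilde f=\sum_\alpha U_\alpha^p\one_{\tilde B_\alpha}$, where $\tilde B_\alpha=B(x_\alpha,\sqrt{\e/k})$. Since $\e\ll\sqrt{\e/k}\ll1/k$, we have $\int|f-\tilde f|=o(w)$. So for any symmetric kernel $\mathcal K\ge0$,
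\begin{equation}\label{replace}
\iint\big|f(x)f(y)-\tilde f(x)\tilde f(y)\big|\,\mathcal K\le o(w)\sup_x\int\mathcal K(x,y)W^p(y)\,dy .
\end{equation}
Let $\mathcal K_1$ vanish on $\bigcup_\alpha B_\alpha\times B_\alpha$ and equal $G(x-y)$ elsewhere. Then
\begin{equation}\label{K1}
\sup_x\int\mathcal K_1(x,y)W^p(y)\,dy\le C\sigma\e^{-a/2}=Ck\sigma/w .
\end{equation}
If $x$ is at distance at least $\frac1{2k}$ from all centres, this follows from \eqref{basic} and \eqref{b1}. If $|x-x_\alpha|<\frac1{2k}$, take $x^*$ with $|x^*-x_\alpha|=\frac1{2k}$. Then $G(x-y)\le3^aG(x^*-y)$ for $y\notin B_\alpha$, so the integral is at most $CW(x^*)$, and \eqref{b1} applies again.

We use three fields for each layer. Let $\zeta$ be a smooth radial cutoff, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$, and put
\[
Y_i^0=\sum_j\zeta\big(k(y-x_{ij})\big)(y-x_{ij}),\qquad
Y_i^1=\e_i\sum_j\zeta\big(k(y-x_{ij})\big)\frac{x_{ij}}{r_i}.
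\]
The third field is defined when
\begin{equation}\label{heights}
h_i=\lambda_k\xi_i,\qquad|\xi_i|\le C,\qquad\xi_{i+1}-\xi_i\ge c,\qquad r_i-r_n=o(\lambda_k).
\end{equation}
Fix $\theta>0$ so that the circles are at least $4\theta\lambda_k$ apart. Let $\chi_i$ be a smooth function of the distance to the $i$th circle, equal to $1$ up to distance $\theta\lambda_k$, zero beyond $2\theta\lambda_k$, and with $|\nabla\chi_i|\le C/\lambda_k$. We use the same profile for all $i$. Let $\vartheta$ be smooth and odd, with $|\vartheta'|\le C$, $\vartheta=0$ on $[-\frac2k,\frac2k]$ and $\vartheta(\varphi+\frac{2\pi}k)=\vartheta(\varphi)+\frac{2\pi}k$. Let $\omega(y)\in\R^2$ be the unit vector with argument $\vartheta(\arg y')$. Thus $\omega=\omega_j$ on $B(x_{ij},1/k)$ and $|\omega-y'/|y'||\le C/k$. Put
\[
X_i=\chi_i\,\big(-y_3\,\omega,\ y'\cdot\omega,\ \mathbf0\big),\qquad Y_i^3=\e_iX_i .
\]
Finally, let $E_i^\ell=E(Y_i^\ell)/k$ for $\ell\in\{0,1,3\}$.

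\begin{lemma}\label{mult}
Under \eqref{heights}, $E_i^\ell=b_\ell c_i^\ell+o(|\mathbf c|)$, where $b_\ell=\int U^{p-1}Z_\ell^2$. In particular, if $k$ is large and all $E_i^\ell$ vanish, then $u$ solves \eqref{eq}.
\end{lemma}

\begin{proof}
Each $Y=Y_i^\ell$ satisfies $|Y|\le C\rho$ and $|\nabla Y|\le C$. By \eqref{close}, $D_Yu=D_YU_\alpha+o(W)+O(W-U_\alpha)$. By \eqref{b4},
\[
\int U_\alpha^{p-1}Z_{\alpha n}D_Yu=\int U_\alpha^{p-1}Z_{\alpha n}D_YU_\alpha+o(1).
\]
After rescaling around $x_\alpha$, the function $-D_YU_\alpha$ is bounded by $CU$. It tends to $Z_\ell$ if $\alpha=(i,0)$, and to $0$ if $\alpha$ is in another layer. By rotational symmetry, the $k$ centres of a layer contribute equally.
\end{proof}

Define
\[
\Phi(r,\e)=\int V\big(|re_1+\e z|\big)U^{m^*}(z)\,dz,\qquad\Psi_i^\kappa=\int|V-\kappa|\,U_{x_{i0},\e_i}^{m^*}.
\]
For $r>0$ and $\e>0$, writing $\Phi=\int VU_{re_1,\e}^{m^*}$ and differentiating the bubble shows that $\Phi$ is smooth. It also gives $\e_i|\nabla\Phi(r_i,\e_i)|\le C\Psi_i^\kappa$ for every $\kappa$.

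\begin{proposition}\label{scale}
For any sequence of constants $\kappa\to0$,
\begin{align}
m^*E_i^0&=\e_i\,\partial_\e\Phi(r_i,\e_i)-NB_0\sigma_i+o(\Psi_i^\kappa+\sigma),\label{E0}\\
m^*E_i^1&=\e_i\,\partial_r\Phi(r_i,\e_i)+o(\Psi_i^\kappa+\sigma).\label{E1}
\end{align}
\end{proposition}

\begin{proof}
For both fields $G|Q_Y|\le C\mathcal K_1$. So $\mathcal Q_Y(f)=\mathcal Q_Y(\tilde f)+o(k\sigma)$ by \eqref{replace} and \eqref{K1}. Consider $\tilde B_\alpha\times\tilde B_\beta$ with $\alpha\ne\beta$. There $Q_{Y_i^1}=o(1)$. Up to $o(1)$, $Q_{Y_i^0}$ is half the number of indices among $\alpha,\beta$ that belong to layer $i$. Therefore
\[
\mathcal Q_{Y_i^0}(f)=kB_0\sigma_i+o(k\sigma),\qquad\mathcal Q_{Y_i^1}(f)=o(k\sigma).
\]
Let $\alpha$ belong to layer $i$. On $B(x_\alpha,2/k)$, \eqref{close} gives
\[
\big|\dv(Yu^{m^*})-\dv(YU_\alpha^{m^*})\big|\le o(1)U_\alpha^{m^*}+CW^p(W-U_\alpha).
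\]
By symmetry and \eqref{basic}, the integral of $W^p$ over this ball is $O(\e^{a/2})$. So the last term has integral $O(\sigma)$ by \eqref{b1}, while $V-\kappa\to0$ uniformly on the ball. Thus replacing $u$ by $U_\alpha$ in the first term of \eqref{identity} costs $o(\Psi_i^\kappa+\sigma)$ per ball. Removing the cutoff costs $O((k\e)^N)=o(\sigma)$. It remains to use $-\dv((y-x)U_{x,\e}^{m^*})=\e\partial_\e U_{x,\e}^{m^*}$, the corresponding identity for translations, and $m^*a=2N$.
\end{proof}

The next formula is the key step. It uses no information about the size of $V$ near $r=1$.

\begin{proposition}\label{height}
Under \eqref{heights},
\begin{equation}\label{E3}
E_i^3=-\frac a2B_0B_1S_k\e_i^{a+1}\lambda_k\Big[\xi_i-\sum_{n\ne i}\Big(\frac{\e_n}{\e_i}\Big)^{a/2}\frac{\xi_i-\xi_n}{|\xi_i-\xi_n|^{a+1}}+o(1)\Big].
\end{equation}
\end{proposition}

\begin{proof}
Write $X=X_i$ and $\lambda=\lambda_k$. Since $X\cdot y=0$, the integral of $\dv(Xu^{m^*})$ over every ball centred at the origin is zero. As $V$ is radial, \eqref{identity} becomes $E(X)=-\frac a2\mathcal Q_X(f)$. We compute this up to $o(k\sigma\lambda)$, noting that $k\sigma\lambda\asymp w^2\lambda^{-a}$.

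\emph{Step 1: the kernel.} Let $\mathcal T$ be the tube of radius $\theta\lambda$ around the $i$th circle, and let $\mathcal S$ be the shell between the radii $\theta\lambda$ and $2\theta\lambda$. For $x,y\in\mathcal T$,
\[
-(X(x)-X(y))\cdot(x-y)=(\omega(x)-\omega(y))\cdot\big[y_3(x'-y')-(x_3-y_3)y'\big].
\]
The field $\omega$ has unit length and is uniformly Lipschitz on $\mathcal T$, and $y'=|y'|\omega(y)+O(1/k)$. Hence $|(\omega(x)-\omega(y))\cdot y'|\le C|x-y|^2+C|x-y|/k$. So on $\mathcal T\times\mathcal T$,
\begin{equation}\label{tube}
Q_X=y_3\frac{(\omega(x)-\omega(y))\cdot(x'-y')}{|x-y|^2}+\frac{\dv X(x)+\dv X(y)}{2N}+O\Big(|x_3-y_3|+\frac1k\Big).
\end{equation}
This is $O(\lambda)$, because $y_3=O(\lambda)$ and $\dv X=-y_3\dv\omega$ in $\mathcal T$.

If one point lies in $\mathcal T$ and the other outside $\mathcal T\cup\mathcal S$, then $|x-y|\ge\theta\lambda$ and $|Q_X|\le C\lambda+C/|x-y|$. If both lie outside $\mathcal T\cup\mathcal S$, or both in the same $B_\alpha$, then $Q_X=0$. In every case $|Q_X|\le C/\lambda$. Altogether,
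\begin{equation}\label{kernel}
G|Q_X|\le C\lambda\mathcal K_1+C\mathcal K_2+\frac C\lambda\,G\,\big(\one_{\mathcal S}(x)+\one_{\mathcal S}(y)\big),\qquad
\mathcal K_2=\frac{\one_{\mathcal T}(x)+\one_{\mathcal T}(y)}{(\lambda+|x-y|)^{a+1}} .
\end{equation}

\emph{Step 2: replacing $f$ by $\tilde f$.} We bound the contributions of the three terms of \eqref{kernel} to $|\mathcal Q_X(f)-\mathcal Q_X(\tilde f)|$. The first is $o(k\sigma\lambda)$ by \eqref{replace} and \eqref{K1}.

Since $W$ is invariant under the $k$ rotations, we may average $\mathcal K_2$ over them. This gives
\[
\int\mathcal K_2(x,y)W^p(y)\,dy\le\frac{Cw}k\sum_{j\ge0}\Big(\lambda+\frac jk\Big)^{-a-1}\le Cw\lambda^{-a}.
\]
By \eqref{replace}, the second contribution is $o(w^2\lambda^{-a})$.

By \eqref{b2}, $W\le Cw\lambda^{1-a}L$ on $\mathcal S$, where $L=1$ if $a\ge2$ and $L=|\log\lambda|$ if $a=1$. Also $|\mathcal S|\le C\lambda^{N-1}$. By \eqref{basic}, the third contribution is at most
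\[
\frac C\lambda\int_{\mathcal S}W^{m^*}\le Cw^2\lambda^{-a}\,\big(w\lambda^{1-a/2}\big)^{p-1}L^{m^*}=o(w^2\lambda^{-a}).
\]
For $a\ge2$ we used $w\lambda^{1-a/2}=(k\e)^{a/2}(k\lambda)^{1-a/2}\to0$. For $a=1$, the power of $\lambda$ absorbs the logarithm.

\emph{Step 3: the main term.} Let $x\in\tilde B_\alpha$ with $\alpha=(i,j)$, and let $y\in\tilde B_\beta$ with $\beta\ne\alpha$. If $\beta$ is in layer $i$, then \eqref{tube} gives $Q_X=h_i+o(\lambda)$. If $\beta$ is in layer $n\ne i$, then
\[
Q_X=-\frac{(x'\cdot\omega_j)(x_3-y_3)-x_3\,\omega_j\cdot(x'-y')}{|x-y|^2}
=-\frac{h_i-h_n+o(\lambda)}{|x-y|^2}+O\Big(\frac\lambda{|x-y|}\Big).
\]
Moreover $|x_{i0}-x_{nj}|^2=(1+o(1))\big((h_i-h_n)^2+4\sin^2\frac{\pi j}k\big)$, uniformly in $j$. Since $k\lambda\to\infty$ and $\lambda\to0$, comparison with integrals gives
\[
\sum_j|x_{i0}-x_{nj}|^{-a-2}=\frac{(B_2+o(1))k}{|h_i-h_n|^{a+1}},\qquad\sum_j|x_{i0}-x_{nj}|^{-a-1}\le Ck\lambda^{-a}.
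\]
Pairs from different layers occur in both orders. Using \eqref{b3} for the pairs within layer $i$, we find
\[
\mathcal Q_X(\tilde f)=kB_0\Big[B_1S_k\e_i^ah_i-2B_2k\sum_{n\ne i}(\e_i\e_n)^{a/2}\frac{h_i-h_n}{|h_i-h_n|^{a+1}}\Big]+o(k\sigma\lambda).
\]
The definition of $\lambda_k$ turns this into \eqref{E3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
For $l<a$ let $P(t)=c_0\int|t+z_1|^lU^{m^*}dz$. This function is smooth and even. For $t>0$,
\[
P'(t)=-c_0\int_{z_1>0}\big(|t+z_1|^l-|t-z_1|^l\big)\,\partial_1(U^{m^*})\,dz>0 .
\]
Let $r_i=1+\e_it_i$ with $t_i$ bounded. Since $|V(r)|\le C|r-1|^l$ for all $r$, we have $\Psi_i^0\le C\e^l$. With the derivatives placed on the bubble, dominated convergence gives
\begin{equation}\label{Phi}
\e_i\partial_r\Phi=\e_i^l\big(P'(t_i)+o(1)\big),\qquad
\e_i\partial_\e\Phi=\e_i^l\big(lP(t_i)-t_iP'(t_i)+o(1)\big).
\end{equation}

\emph{Existence.} Assume \eqref{range}. Let $\Sigma$ be the space of $(t,s,\xi)\in\R^{3q}$ with $t,s$ even and $\xi$ odd under $i\mapsto q+1-i$. Let $\mathscr D\subset\Sigma$ be a small closed ball centred at the point $t_i=0$, $s_i=1$, $\xi=\xi^*$. Put
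\[
\e_i=\frac{s_i}{\Lambda_0\mu_k},\qquad r_i=1+\e_it_i,\qquad h_i=\lambda_k\xi_i .
\]
These parameters are admissible and satisfy \eqref{heights}, and $\sigma\asymp\e^l$. They are good by Lemma \ref{good}(a). Indeed, $|\log\e|\asymp\log k$. If $a=2$ then $w\asymp k^{-l/(2-l)}$. If $a=1$ then $l\ge\frac12$ gives $w\le C/\log k$.

Let $u$ be given by Proposition \ref{nonlinear}. By the reflection symmetry, $(E_i^1,E_i^0,E_i^3)_i$ is a continuous map from $\mathscr D$ to $\Sigma$. Divide $E_i^1$ and $E_i^0$ by $\e_i^l/m^*$, and divide $E_i^3$ by the factor in front of the bracket in \eqref{E3}. By Propositions \ref{scale} and \ref{height}, \eqref{Phi} and Lemma \ref{sums}, the resulting maps converge uniformly to the map with components
\[
P'(t_i),\qquad lP(t_i)-t_iP'(t_i)-lP(0)s_i^{a-l},\qquad
\xi_i-\sum_{n\ne i}\Big(\frac{s_n}{s_i}\Big)^{a/2}\frac{\xi_i-\xi_n}{|\xi_i-\xi_n|^{a+1}} .
\]
Its only zero is the centre of $\mathscr D$. This remains true as we deform $t$ to $0$ in the second group of components and $s$ to $1$ in the third. The deformation ends at a product of strictly monotone functions and the gradient of a strictly convex function. So the Brouwer degree is $\pm1$.

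For large $k$ there is therefore a point of $\mathscr D$ at which all $E_i^\ell$ vanish, and these points converge to the centre. By Lemma \ref{mult}, the corresponding $u$ solves \eqref{eq}. The estimate in $D^{m,2}$ follows from Proposition \ref{energy}.

\emph{Necessity.} Consider a centred $q$-tower family. Its parameters are good by Lemma \ref{good}(b), and $E_i^0=E_i^1=0$.

If $l\ge a$, then $|V(r)|\le C|r-1|^a$, so $\Psi_i^0\le C\e^a$. Now \eqref{E0} gives $\e^aS_k\le C\e^a$, which is false for large $k$.

If $a=1$ and $l<\frac12$, then $w\to0$ gives $\sigma=\e k\log k\le C\e^{1/2}|\log\e|=o(\e^l)$. Along a subsequence $t_1\to t$. Then \eqref{E0}, \eqref{E1} and \eqref{Phi} give $P'(t)=0$ and $lP(t)=tP'(t)$. This contradicts $P>0$.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{s4}

Here $a\ge3$ and $q=2$, and both layers have the same $r$ and $\e$. We drop the layer index from $\Psi^\kappa$. The function $V$ is absolutely continuous on $[1-\delta,1+\delta]$.

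Let $u$ be as in Section \ref{s3}. Put $M(s)=s\int_{|y|=s}u^{m^*}$ and $d(s)=\e+|s-r|$. For the field $Y=y$ we have $Q_Y=0$ and $\int_{|y|<s}\dv(yu^{m^*})=M(s)$. For $||y|-1|\ge\delta$, \eqref{close} gives $u+(1+|y|)|\nabla u|\le Cw(1+|y|)^{-a}$. So \eqref{identity} and an integration by parts yield
\begin{equation}\label{KW}
m^*E(y)=\int_{1-\delta}^{1+\delta}V'M\,ds+O(k^N\e^N).
\end{equation}
For $|s-1|\le\delta$ we have
\begin{equation}\label{M}
ck\e^Nd^{-N-1}\le M(s)\le Ck\e^N\big(d^{-N-1}+k^{N+1}\big).
\end{equation}
Indeed, $u\asymp W$ and $\int_{|y|=s}U_\alpha^{m^*}\asymp\e^Nd^{-N-1}$, which gives the lower bound. By \eqref{b1} and \eqref{b2}, $W\le CU_\alpha$ on $B_\alpha$, and $W\le C\e^{a/2}k^a(1+k\dist(y,\mathcal C))^{1-a}$ outside these balls. Since $(a-1)m^*>N-2$, the outside region contributes $O(\e^Nk^{2N}k^{2-N})$.

\begin{proof}[Proof of (i)]
\emph{Step 1: the reduced function.} Let
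\[
\eta_k=\sup\big\{\Psi^{V(r)}:\ |r-1|\le\delta/2,\ 0<\e\le1/k\big\}.
\]
By continuity of $V$, $\eta_k\to0$. Choose $\delta_k\to0$ so slowly that $v_k=\min V(1\pm\delta_k)$ satisfies $\eta_k=o(v_k)$. Then choose $\beta_k\to0$ with $\max V(1\pm\delta_k)=o(\beta_k^a)$. Let $\bar\xi=2^{-a/(a+1)}$. We use parameters $(r,\nu,\xi)$ with
\[
\e=r\nu,\quad h_2=-h_1=\lambda_k\xi,\qquad
|r-1|\le\delta_k,\quad0<\nu\le\beta_k/k,\quad|\xi-\bar\xi|\le\bar\xi/2 .
\]
Every selection is good by Lemma \ref{good}(a), and satisfies \eqref{heights}. So all estimates are uniform on these sets, also as $\nu\to0$.

Let $F=I(u)/(2k)-A_1$, with $u$ from Proposition \ref{nonlinear}. Since $V\ge0$ near $r=1$, we have $\Phi=\Psi^0+O(\e^N)$. Proposition \ref{energy} gives
\begin{equation}\label{F}
c\Psi^0-C\sigma\le F\le C\Psi^0-c\sigma,\qquad\text{where }|\Psi^0-V(r)|\le\eta_k .
\end{equation}

For any parameter derivative $\partial$ we have $\partial F=\frac1{2k}\int g\,\partial u$. Let $\partial^0=\nu\partial_\nu$, $\partial^1=\e\partial_r$ and $\partial^3=\e\lambda_k^{-1}\partial_\xi$. Then $|\partial^\ell U_\alpha|\le CU_\alpha$ and $|\partial^\ell(U_\alpha^{p-1}Z_{\alpha n})|\le CU_\alpha^p$. Differentiating the orthogonality conditions gives $\int U_\alpha^{p-1}Z_{\alpha n}\partial^\ell\phi=o(1)$. As in Lemma \ref{mult}, it follows that
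\begin{equation}\label{dF}
\partial^\ell F=b_\ell c_2^\ell+o(|\mathbf c|)=E_2^\ell+o\big(|E_2^0|+|E_2^1|+|E_2^3|\big).
\end{equation}
By Proposition \ref{scale} with $\kappa=V(r)$ and by \eqref{E3}, this implies
\begin{equation}\label{dnu}
\nu\partial_\nu F\le C\eta_k-c\sigma .
\end{equation}

Changing $r$ with $\nu,\xi$ fixed dilates the whole configuration. Hence $r\partial_rW+D_yW=0$, and each $\Xi=U_\alpha^{p-1}Z_{\alpha n}$ satisfies $r\partial_r\Xi=-y\cdot\nabla\Xi-\frac{N+2m}2\Xi$. Differentiating $\int\Xi\phi=0$ and integrating by parts, we get $\int\Xi\,(r\partial_r\phi+D_y\phi)=0$. This gives the exact relation
\begin{equation}\label{dr}
2kr\,\partial_rF=E(y).
\end{equation}

\emph{Step 2: a minimax value.} Fix a large $k$. If $\nu=t$ is small, a fixed fraction of the mass of $U_\alpha^{m^*}$ lies in $\{t\le||y|-1|\le\delta\}$, whatever $r$ is. So $\Psi^0\ge c\min V(1\pm t)$. By the hypothesis and \eqref{F}, we can fix $t$ with $(kt)^a\le\eta_k$ such that $F\ge F_0>0$ on the segment $\{\nu=t,\ \xi=\bar\xi\}$. At its endpoints $\mathbf z_\pm=(1\pm\delta_k,t,\bar\xi)$ we have $F\ge cv_k$. On $\{r=1\}$ we have $F\le C\eta_k$.

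As $\nu\to0$, $\Psi^0\to V(r)$ uniformly, so the points with $F\ge F_0$ stay away from $r=1$. At such points \eqref{M} shows that the part of the integral in \eqref{KW} near $s=r$ is bounded away from zero, while the rest tends to zero. By \eqref{dr}, there is $\nu'\in(0,t)$ such that
\begin{equation}\label{bottom}
\partial_rF\ne0\quad\text{on }\{\nu=\nu',\ F\ge F_0\}.
\end{equation}
Let $\mathscr D_k$ be the compact box of parameters with $\nu\ge\nu'$. Let $F_*$ be the supremum of $\min F$ over paths in $\mathscr D_k$ from $\mathbf z_-$ to $\mathbf z_+$. Then $F_0\le F_*\le C\eta_k<F(\mathbf z_\pm)$. There is a point $\mathbf z\in\mathscr D_k$ with
\begin{equation}\label{crit}
F(\mathbf z)=F_*,\qquad\nabla F(\mathbf z)\cdot(\mathbf z'-\mathbf z)\le0\quad\text{for all }\mathbf z'\in\mathscr D_k .
\end{equation}
Otherwise a partition of unity gives a Lipschitz field $\sum_n\psi_n(\mathbf z)(\mathbf z_n'-\mathbf z)$, with $\psi_n\ge0$ and $\mathbf z_n'\in\mathscr D_k$, supported near $\{F=F_*\}$. It can be chosen so that $F$ is nondecreasing along it, with positive derivative on that level set. Its flow preserves the box, fixes $\mathbf z_\pm$, and lifts a nearly optimal path above $F_*$, which is impossible.

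\emph{Step 3: $\mathbf z$ is an interior point.} On the face $\nu=\beta_k/k$ we have $F<0$ by \eqref{F}, so $\mathbf z$ is not there.

Suppose that $|r-1|=\delta_k$ at $\mathbf z$. Then \eqref{F} and $F_*\le C\eta_k$ force $\sigma\ge cv_k$. Hence $\nu>t$, and \eqref{crit} gives $\partial_\nu F=0$. This contradicts \eqref{dnu}. So $|r-1|<\delta_k$ and $\partial_rF=0$. By \eqref{bottom}, $\nu>\nu'$, and so $\partial_\nu F=0$.

Now \eqref{dF} gives $\partial^3F=(1+o(1))E_2^3$. By \eqref{E3}, $E_2^3$ is a positive multiple of $(2\xi)^{-a}-\xi+o(1)$. This is positive at $\xi=\bar\xi/2$ and negative at $\xi=3\bar\xi/2$, so \eqref{crit} excludes these two faces.

Thus $\nabla F(\mathbf z)=0$, and $g=0$ by \eqref{dF}. Finally, $E_2^3=0$ gives $\xi\to\bar\xi$.
\end{proof}

\begin{proof}[Proof of (ii)]
Suppose there is a double-tower family, so that $E(Y)=0$ for all $Y$. By \eqref{E0}, $\sigma\le C\Psi^{V(r)}$. The mass of $U_\alpha^{m^*}$ outside $B(x_\alpha,|s-r|)$ is $O(\e^Nd(s)^{-N})$. Writing $V(|y|)-V(r)$ as an integral of $V'$, we obtain
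\begin{equation}\label{contra}
(k\e)^a\le C\e^N\Big(1+\int_{1-\delta}^{1+\delta}|V'|\,d^{-N}ds\Big).
\end{equation}
Assume that $r\ge1$ along a subsequence. The other case is the same with the two sides exchanged. Let $\varrho=\e+r-1$, and let $J=[1-\delta,1+\delta]\setminus[1,1+2\varrho]$. On $J$ we have $d\ge\frac13(\varrho+|s-1|)$. By monotonicity, $\int_{|s-1|\le t}|V'|\le Ct^a$ for $t\le\delta$. A dyadic decomposition gives
\[
\int_J|V'|\,d^{-n}\le C\varrho^{a-n},\qquad n=N,\ N+1 .
\]
Since $V'>0$ for $s>1$, and the side $s<1$ lies in $J$, \eqref{KW} and \eqref{M} imply
\[
\int_1^{1+\delta}|V'|\,d^{-N-1}\le C\big(\varrho^{a-N-1}+k^{N+1}\big).
\]
On $[1,1+2\varrho]$ we have $d\le3\varrho$, and hence $d^{-N}\le k^N+\min\{3\varrho,1/k\}\,d^{-N-1}$. So the integral in \eqref{contra} is $O(\varrho^{a-N}+k^N)$. Since $\varrho\ge\e$, we conclude that $(k\e)^a\le C\e^a+C(k\e)^N$. This is impossible, because $k\to\infty$ and $k\e\to0$.
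\end{proof}

\appendix

\section{Energy expansions}\label{appA}

\begin{proposition}\label{energy}
Let $u=W+\phi$ be given by Proposition \ref{nonlinear}, and let $\Upsilon=k(\sigma+\max_i\Psi_i^0)$. Then $\|\phi\|_{D^{m,2}}^2=o(\Upsilon)$ and
\[
I(u)=k\sum_{i=1}^q\Big[A_1+\frac1{m^*}\Phi(r_i,\e_i)-\frac12B_0\sigma_i\Big]+o(\Upsilon).
\]
\end{proposition}

\begin{proof}
Since the parameters are good,
\[
\sum_\alpha\int_{\Omega_\alpha}(W^p-U_\alpha^p)=\int(W^p-f_0)+\sum_\alpha\int_{\R^N\setminus\Omega_\alpha}U_\alpha^p=o(w),\qquad\int|V|W^p=o(w).
\]
Let $R_\alpha=W-U_\alpha$, which is $O(k\sigma/w)$ on $\Omega_\alpha$. By convexity,
\[
m^*U_\alpha^pR_\alpha\le W^{m^*}-U_\alpha^{m^*}\le m^*W^pR_\alpha .
\]
Also $\int_{\R^N\setminus\Omega_\alpha}U_\alpha^{m^*}=O((k\e)^N)=o(\sigma)$. Together with \eqref{b4}, these facts give, up to $o(k\sigma)$,
\begin{gather*}
\int W^{m^*}=k\sum_i\Big(\int U^{m^*}+m^*B_0\sigma_i\Big),\qquad
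\int f_0W=k\sum_i\Big(\int U^{m^*}+B_0\sigma_i\Big),\\
\int VW^{m^*}=k\sum_i\Phi(r_i,\e_i),\qquad\int|V|W^{m^*}=k\sum_i\Psi_i^0 .
\end{gather*}
This proves the expansion for $I(W)$. It also shows that $\int|\mathbf l|W\le C\Upsilon$.

Since $T$ is symmetric, $\int\psi_1\mathbf L\psi_2=\int\psi_2\mathbf L\psi_1$. Take $\psi_1=W^p\operatorname{sgn}\phi$, so that $|\mathbf L\psi_1|\le CW$, and take $\psi_2=\mathbf l+\mathbf N(\phi)$. Using $|\mathbf N(\phi)|\le C|V|W^p+o(1)W^{p-1}|\phi|$, we get
\[
\int W^p|\phi|\le C\int W|\mathbf l+\mathbf N(\phi)|\le C\Upsilon+o(1)\int W^p|\phi| .
\]
Since $\|\phi\|_*\to0$, it follows that $\int(|\mathbf l\phi|+W^{p-1}\phi^2)=o(\Upsilon)$. Up to a constant, this quantity bounds $\|\phi\|_{D^{m,2}}^2=\int(Ku^p-f_0)\phi$. By Taylor's formula it then bounds $|I(u)-I(W)|$ as well.
\end{proof}

\section{Basic estimates and lemmas}\label{appB}

For admissible parameters and large $k$, distinct centres are at least $6/k$ apart. A ball of radius $t$ contains at most $1+Ckt$ centres of a given layer. Hence, for $j\ge2$ and every $y$,
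\begin{equation}\label{count}
\text{the $j$th nearest centre of a layer is at distance at least $cj/k$ from $y$.}
\end{equation}

\begin{lemma}\label{sums}
For admissible parameters,
\begin{equation}\label{b1}
W-U_\alpha\le C\sigma\e^{-a/2}\ \text{ on }\Omega_\alpha,\qquad
W\le C\sigma\e^{-a/2}\ \text{ outside }\bigcup_\alpha B\big(x_\alpha,\tfrac1{2k}\big).
\end{equation}
If $t=\dist(y,\mathcal C)\ge1/k$, then
\begin{equation}\label{b2}
W(y)\le Cw\,t^{1-a}\quad(a\ge2),\qquad W(y)\le Cw\log(2+1/t)\quad(a=1).
\end{equation}
Moreover,
\begin{equation}\label{b3}
\sum_{j\ne0}|x_{i0}-x_{ij}|^{-a}=(B_1+o(1))S_k,\qquad\sigma_i\asymp\sigma,
\end{equation}
and $\sigma_i=(B_1+o(1))\e_i^aS_k$ under \eqref{heights}. For $\alpha$ in layer $i$ and any measurable $A\supset B_\alpha$,
\begin{equation}\label{b4}
\int_AU_\alpha^p(W-U_\alpha)=(B_0+o(1))\sigma_i .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{count}, the left sides of \eqref{b1} are at most $C\e^{a/2}\sum_{j=1}^k(k/j)^a$, and those of \eqref{b2} are at most $C\e^{a/2}\sum_{j=0}^k(t+j/k)^{-a}$. The sum in \eqref{b3} equals $(1+o(1))\sum_{j=1}^{k-1}(2\sin\frac{\pi j}k)^{-a}=(B_1+o(1))S_k$. With \eqref{b1} this gives $\sigma_i\asymp\sigma$. Under \eqref{heights}, the other layers add at most $C\e^a\sum_{j=0}^k(\lambda_k+j/k)^{-a}=o(\sigma)$ to $\sigma_i$.

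For \eqref{b4}, let $L=|x_\alpha-x_\beta|$, so that $L/\e\to\infty$ uniformly. The ball $B(x_\beta,L/2)$ contributes $O((\e/L)^N)$ to $\int_AU_\alpha^pU_\beta$. On the rest of $A$, dominated convergence and $c_{N,m}=\gamma\int U^p$ give $(B_0+o(1))(\e_\alpha\e_\beta)^{a/2}L^{-a}$. Now sum over $\beta\ne\alpha$.
\end{proof}

\begin{lemma}\label{tail}
Let $H(z)=(1+|z|)^{-N}(2+\log(1+|z|))^{-2}$. For $R\ge2$,
\[
T\big(H\one_{|z|>R}\big)+T\big(U^p\one_{|z|>R}\big)\le\frac C{\log R}\,U .
\]
\end{lemma}

\begin{proof}
Since $U^p\le CH$, it suffices to treat $H$. The region $|z-y|\ge\frac14(1+|y|)$ contributes at most $C(1+|y|)^{-a}\int_{|z|>R}H\le CU(y)/\log R$. In the complementary region, $H\one_{|z|>R}\le C(1+|y|)^{-N}(\log R)^{-2}$, and the integral of $G(y-z)$ is $C(1+|y|)^{2m}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BWW} T. Bartsch, T. Weth, M. Willem, \emph{A Sobolev inequality with remainder term and critical equations on domains with topology for the polyharmonic operator}, Calc. Var. Partial Differential Equations 18 (2003), 253--268.

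\bibitem{DMW} L. Duan, M. Musso, S. Wei, \emph{Doubling the equatorial for the prescribed scalar curvature problem on $\mathbb S^N$}, arXiv:2205.14482.

\bibitem{GGH} Y. Gao, Y. Guo, Y. Hu, \emph{Double-tower solutions for higher order prescribed curvature problem}, arXiv:2308.07945.

\bibitem{GL} Y. Guo, B. Li, \emph{Infinitely many solutions for the prescribed curvature problem of polyharmonic operator}, Calc. Var. Partial Differential Equations 46 (2013), 809--836.

\bibitem{JP} W. Ji, Y. Pu, \emph{Finitely many solutions for the prescribed scalar curvature problem at the critical flatness order}, arXiv:2610.32707.

\bibitem{JLX} T. Jin, Y.Y. Li, J. Xiong, \emph{The Nirenberg problem and its generalizations: a unified approach}, Math. Ann. 369 (2017), 109--151.

\bibitem{Li} Y.Y. Li, \emph{Prescribing scalar curvature on $\mathbb S^n$ and related problems, Part I}, J. Differential Equations 120 (1995), 319--410.

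\bibitem{MM} M. Medina, M. Musso, \emph{Doubling nodal solutions to the Yamabe equation in $\R^n$ with maximal rank}, J. Math. Pures Appl. 152 (2021), 145--188.

\bibitem{PWW} S. Peng, C. Wang, S. Wei, \emph{Constructing solutions for the prescribed scalar curvature problem via local Pohozaev identities}, J. Differential Equations 267 (2019), 2503--2530.

\bibitem{PWY} S. Peng, C. Wang, S. Yan, \emph{Construction of solutions via local Pohozaev identities}, J. Funct. Anal. 274 (2018), 2606--2633.

\bibitem{WY} J. Wei, S. Yan, \emph{Infinitely many solutions for the prescribed scalar curvature problem on $\mathbb S^N$}, J. Funct. Anal. 258 (2010), 3048--3081.

\end{thebibliography}

\end{document}
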